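\documentclass[11pt]{amsart}
\title{Genus-One Mirror Symmetry with Broad Insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}

\newtheorem{dummy}{}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem*{theorem1}{Main Result}
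\theoremstyle{definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\begin{abstract}
We give a closed formula for the genus-one Fan-Jarvis-Ruan-Witten potential of a Fermat polynomial of prime degree $p\geq 5$, for every admissible group, on the whole space of marginal classes. This space can contain broad classes, which are not monodromy invariant and lie off the image of the usual hypergeometric mirror map. For the quintic with its minimal group we recover the formula of Guo and Ross. A relation between torsion sections of elliptic curves compares the theories of different groups and reduces the problem to a semisimple theory. A trace identity for Koszul complexes then integrates the resulting equations.
\end{abstract}

\maketitle

\section{Introduction}

We compute genus-one Fan-Jarvis-Ruan-Witten (FJRW) invariants with broad insertions. Let $W=x_1^p+\dots+x_N^p$ with $p\geq 5$ prime, and let $G$ be any group of diagonal symmetries of $W$ that contains the grading element $J$. Let $\hat c$ be the central charge, $\chi$ the superdimension of the state space, and $F_1(\tau)$ the genus-one potential on the space of \emph{all} marginal classes, narrow and broad. In Section \ref{sec:statements} we write down a mirror map $\tau(t)$ onto this space, power series $I_0(t)$ and $T_\mu(t)$, and rational functions $\Delta_\mu(t)$, all of them explicit.

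\begin{theorem1}
With $P=(p-1)(p-2)$ and $B_2(x)=x^2-x+\frac16$,
\begin{equation}\label{eq:main}
F_1(\tau(t))=\frac{\chi}{24}\log I_0+\sum_{\mu<0}\mu\log T_\mu+\sum_{0<\mu\leq P}\left(\frac P4B_2\left(\frac{\mu}{P}\right)-\frac{\hat c}{48P}\right)\log\Delta_\mu .
\end{equation}
\end{theorem1}

\noindent Both sums are finite. For $p=N=5$ and $G=\langle J\rangle$ this is the theorem of Guo--Ross \cite{GR}. For $G\subset \mathrm{SL}_N$ it determines every genus-one descendant invariant, with no restriction on the insertions.

\subsection{Context and motivation}

The state space of FJRW theory \cite{FJR} is a sum of sectors indexed by the elements of $G$. A sector is narrow if its element fixes only the origin, and broad otherwise. Mirror theorems have mostly concerned narrow sectors. In genus zero they were proved by Chiodo--Ruan \cite{CR} for the quintic and by Lee--Priddis--Shoemaker \cite{LPS} for larger groups. In genus one, Guo--Ross \cite{GR} proved the formula of Huang--Klemm--Quackenbush \cite{HKQ} for the quintic with $G=\langle J\rangle$, by comparison with a torus-equivariant twisted theory. For the same pair, the Landau-Ginzburg/Calabi-Yau correspondence is now known in every genus, by Guo--Janda--Ruan \cite{GJR} and by \cite{MSP}, where it is also stated for diagonal quotients. The conifold gap is known as well \cite{CGYZ}. All genera are also understood for the Fermat cubic \cite{LSZ}, and for maximal groups \cite{IMRS,HLSW}, where the theory is generically semisimple.

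For the two extreme groups of the quintic, every marginal class is narrow. This fails in between. For the group
\begin{equation}\label{eq:examplegroup}
G=\{(\alpha,\alpha,\beta,\beta,\gamma):\alpha^5=\beta^5=\gamma^5=\alpha^2\beta^2\gamma=1\},
\end{equation}
the marginal space has dimension $21$ and its narrow part has dimension $5$. The other $16$ directions are moved both by the maximal group and by the monodromy of deformations of $W$. They have no counterpart in the twisted theory, the obstruction theory is not concave along them, and the usual I-function does not reach them. On the mirror they should correspond to non-polynomial deformations, of the kind studied by Mavlyutov \cite{Mav}.

Broad invariants have been computed for the $D_4$ singularity \cite{FFJMR}, and for certain classes fixed by the maximal group \cite{Guere}. We know of no earlier genus-one mirror formula in marginal directions like the ones above.

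\subsection{Precise statements of results}\label{sec:statements}

We work with a larger class of polynomials. Let $W=\sum_kW_k$, where the summands have disjoint sets of variables and each is either
\begin{itemize}
\item \emph{unary}: $W_k=x^r$ with $r\geq 3$, or
\item \emph{binary}: $W_k=x^r+y^r$ with $r\geq 5$ odd.
\end{itemize}
The number $r$ may depend on $k$. Let $G_k$ be the group of $r$th roots of unity, acting by scalars on the variables of $W_k$, with generator $J_k=\re^{2\pi\sqrt{-1}/r}$. For a set $K$ of summands, put $W_K=\sum_{k\in K}W_k$, $G_K=\prod_{k\in K}G_k$ and $J_K=\prod_{k\in K}J_k$. When $K$ consists of all summands we write $G'$ and $J$. Fix a group $G$ with $J\in G\subset G'$.

Write $W=\sum_{i=1}^N x_i^{r_i}$, so that $\hat c=\sum_i(1-2/r_i)$. The state space $H(W,G)$ has a basis indexed by a subset $F$ of the variables and integers $1\leq j_i\leq r_i-1$ for $1\leq i\leq N$. The corresponding state is the form $\prod_{i\in F}x_i^{j_i-1}dx_i$, placed in the sector $\gamma$ with $\gamma_i=1$ for $i\in F$ and $\gamma_i=\re^{2\pi\sqrt{-1}j_i/r_i}$ otherwise. We require that $\gamma\in G$ and that the form be $G$-invariant. The state has the parity of $|F|$ and the \emph{charge} $\gamma J^{-1}$. Its degree and its \emph{exponent} are
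\[
\deg=\sum_{i\in F}\Big(\frac12-\frac1{r_i}\Big)+\sum_{i\notin F}\frac{j_i-1}{r_i},\qquad \mu=\sum_{i=1}^N\Big(\frac{j_i}{r_i}-\frac12\Big).
\]
A class is \emph{marginal} if it has degree one.

Put $H_K=H(W_K,G_K)=\bigotimes_{k\in K}H_k$ and $H=H(W,G')$. These spaces are even, and $\mu=\deg-\hat c_K/2$ on $H_K$. For a space $X$ graded by sectors in $G_K$, let $X[G]$ be the part in the sectors $G\cap G_K$. Sorting states by the set of $k$ for which they are $G_k$-invariant gives
\begin{equation}\label{eq:decomp}
H(W,G)=\bigoplus_K H_K[G]\otimes U_K .
\end{equation}
Here $U_K$ is spanned by the $G$-invariant forms $\prod x_i^{j_i-1}dx_i$, in all the variables outside $K$, on which every $G_k$ with $k\notin K$ acts nontrivially.

We compute the potential on the marginal part of $H[G]$. In prime degree this loses nothing.

\begin{lemma}\label{lem:prime}
Let $W$ and $G$ be as in the Main Result. Then $W$ splits into unary and binary summands in such a way that $G\subset G'$ and every marginal class of $H(W,G)$ lies in $H[G]$.
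\end{lemma}

\subsubsection{Part one: an I-function with broad directions}

Consider one summand, with $N_k\in\{1,2\}$ variables. The narrow part of $H_k$ has a basis $\phi_0,\dots,\phi_{r-2}$, with $\phi_a$ in the sector $J_k^{a+1}$. If the summand is binary, the broad part is spanned by classes $v_1,\dots,v_r$ of sum zero, one for each line in $\{W_k=0\}$. Their common scale is fixed in Section \ref{sec:summands}.

Introduce a variable $w$ of degree $N_k/r$ and charge $J_k$. In the binary case, also introduce variables $\ell_1,\dots,\ell_r$ of degree $1-2/r$ and charge $J_k^{-1}$. For a monomial $w^a\ell^n=w^a\prod_i\ell_i^{n_i}$, set $\nu=(a+1-|n|)/r$ and
\begin{equation}\label{eq:bracket}
[w^a\ell^n]:=(-z)^{|n|}\prod_i(\nu)^*_{n_i}\cdot
\begin{cases}
\Big(z^{\lfloor\nu\rfloor}\dfrac{\Gamma(\nu)}{\Gamma(\langle\nu\rangle)}\Big)^{N_k}\phi_{r\langle\nu\rangle-1} & \nu\notin\Z,\\[2ex]
-\dfrac{z^{2\nu-1}}{((-\nu)!)^2}\,v_i & \nu\in\Z_{\leq0},\ n_i>-\nu\text{ for a unique }i,\\[1ex]
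0&\text{otherwise}.
\end{cases}
\end{equation}
Here $\langle\nu\rangle$ is the fractional part, and $(\nu)^*_n$ is the product $\nu(\nu+1)\cdots(\nu+n-1)$ with any zero factor omitted. Extend the bracket to the variables of all summands by tensor products and linearity.

A \emph{standard monomial} is a product of one term from each summand, each term being $w^a$ with $a\leq r-2$ or $\ell_i-\ell_{i+1}$ with $i<r$. The brackets of the standard monomials form a basis of $H$. Let $f=\sum_m t_m\,m$, the sum over the standard monomials of degree one with charge in $G$. Define $I_0$ and the mirror map by
\[
I(t,z):=\big[\re^{f/z}\big]=I_0(t)\left(1+\frac{\tau(t)}{z}+\cO(z^{-2})\right).
\]
Since $\tau(t)=\sum t_m[m]+\cO(t^2)$, the $t_m$ are formal coordinates on the marginal part of $H[G]$.

\begin{theorem}[Genus-zero mirror theorem]\label{thm:zero}
The J-function $\cJ(\tau)=1+\tau/z+\cdots$ of $(W,G)$ satisfies $\cJ(\tau(t))=I(t,z)/I_0(t)$.
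\end{theorem}

\subsubsection{Part two: the genus-one formula}

Let $f_K$ be the sum of the terms of $f$ that involve only summands in $K$. We attach two kinds of determinants to it.

The first kind is hypergeometric. The rule $[m]\mapsto[m\,\re^{f_K/z}]_{z=1}$ on standard monomials is an endomorphism of $H_K[G]$ with coefficients in $\bC[[t]]$. Let $M_{K,\leq\mu}$ and $M_{K,<\mu}$ be its principal minors on the states of exponent $\leq\mu$ and $<\mu$.

The second kind is rational. For each summand define a ring $\cR_k$, with one element $s_\xi$ for each of the variables $\xi=w,\ell_i$. In the unary case, $\cR_k=\bC[w]$ and $s_w=rw^{r-1}$. In the binary case, $\cR_k$ is the quotient of $\bC[w,\ell_1,\dots,\ell_r,g_1,\dots,g_r]$ by the relations
\begin{equation}\label{eq:ring}
(w+g_i)\ell_i=(w+g_j)\ell_j,\qquad \ell_i\ell_j=\prod_{l\neq i,j}(w+g_l)\qquad(i\neq j),
\end{equation}
and $s_w=-\sum_i\ell_i$, $s_{\ell_i}=g_i$. Thus $s_\xi$ has degree $1-\deg\xi$ and the charge inverse to that of $\xi$. We will see that $\cR_K=\bigotimes_{k\in K}\cR_k$ is free over $\bC[s]$, with the standard monomials as a basis. Hence the Koszul complex of the elements $s_\xi-\partial f_K/\partial\xi$ extends to an exact complex over $\bC[[t]]$,
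\begin{equation}\label{eq:koszul}
\cdots\longrightarrow\bigoplus_\xi\cR_K\,\theta_\xi\longrightarrow\cR_K\longrightarrow H_K\longrightarrow 0,
\end{equation}
whose last map sends each standard monomial $m$ to $[m]$. Grade $\theta_\xi$ like $s_\xi$. An element of degree $d$ and charge $\sigma$ is given the exponent $d-\hat c_K/2$ and the sector $J_K\sigma$. The part of \eqref{eq:koszul} with exponent $\mu$ and sector in $G\cap G_K$ has finite rank. Let $c_{K,\mu}$ be its Cayley determinant \cite[Appendix A]{GKZ}. This is an alternating product of minors of the differentials. We put the minor of the last map in the numerator and normalize by $c_{K,\mu}(0)=1$.

Finally, set
\[
T_{K,\mu}:=c_{K,\mu}\frac{M_{K,\leq\mu}}{M_{K,<\mu}},\qquad
T_\mu:=\prod_K\prod_{u}T_{K,\mu-\mu(u)}^{\pm1},\qquad
\Delta_\mu:=\frac{1}{T_\mu T_{-\mu}},
\]
where $u$ runs over the monomial basis of $U_K$ and the sign is the parity of $u$. Note that $T_\mu=1$ for $\mu<-\hat c/2$, and that $T_\mu$ involves only Cayley determinants for $\mu>\hat c/2$.

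\begin{theorem}[Genus-one mirror theorem]\label{thm:one}
The series $\Delta_\mu$ are periodic in $\mu$, and hence are rational functions of $t$. For any period $P$, formula \eqref{eq:main} holds on the marginal part of $H[G]$. If all $r_i$ equal a prime $p\geq5$, then $(p-1)(p-2)$ is a period.
\end{theorem}

Theorem \ref{thm:one} and Lemma \ref{lem:prime} give the Main Result. For the quintic, the formula takes the shape predicted by Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV}.

\begin{corollary}\label{cor:quintic}
Let $W$ be the Fermat quintic and $J\in G\subset\mathrm{SL}_5$. On the whole marginal space, of dimension $h$,
\[
F_1(\tau(t))=\log\left(I_0^{\frac{\chi}{24}-\frac{3+h}{2}}\det\left(\frac{\partial\tau}{\partial t}\right)^{-\frac12}A(t)\right),
\]
where $A(t)$ is an explicit product of rational powers of the rational functions $c_{K,\mu}$. For $G=\langle J\rangle$ we have $A(t)=(1-(t/5)^5)^{-1/12}$.
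\end{corollary}

\subsection{Plan of the paper}

Section \ref{sec:relations} expresses derivatives of $F_1$ as traces of genus-zero four-point functions. Section \ref{sec:zero} solves the binary summands and proves Theorem \ref{thm:zero}. Section \ref{sec:trace} identifies the traces with logarithmic derivatives of the $T_\mu$. We prove Theorem \ref{thm:one} and Lemma \ref{lem:prime} in Section \ref{sec:proof}, and treat the quintic in Section \ref{sec:quintic}.

\subsection{Further directions}

One would like such a formula on the whole marginal space of every Landau-Ginzburg pair, and we do not obtain that. Our method needs a group that fixes the marginal classes and for which each of them is a sum of products of classes of lower degree. For Fermat polynomials of degree three or of composite degree, broad marginal classes can involve more than two variables, or overlapping pairs of variables, and our construction of such a group breaks down. Those cases, and polynomials not of Fermat type, are left open.

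\section{Relations among the correlators}\label{sec:relations}

\subsection{Background}

We use the signs of \cite{FJR}, as \cite{GR} does. We need the following properties of the theory; see \cite[Theorems 4.1.8 and 4.2.2]{FJR} and \cite{FJR2}, or \cite{KL} for an algebro-geometric construction.
\begin{enumerate}[({A}1)]
\item The correlators define a homogeneous cohomological field theory (CohFT) on the superspace $H(W,G)$, with flat unit and central charge $\hat c$. The genus-zero theory respects the grading by charge.
\item The CohFT of a sum of polynomials, with the product group, is the tensor product of the CohFTs.
\item The correlators are invariant under deformations of $W$ through nondegenerate $G$-invariant polynomials with the same weights.
\item The virtual cycles are defined for all states, invariant or not, on the moduli spaces of spin curves with rigidified marks. They are equivariant under changes of rigidification, and they satisfy the gluing formulas on each boundary divisor. The cycle for a subgroup is obtained by pullback.
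\end{enumerate}

Let $J\in G\subset\tG$. A $\tG$-spin curve carries an induced $\tG/G$-torsor. Its monodromy at a mark or node is the sector modulo $G$, and its trivializations are the reductions to $G$-spin curves. So (A4) has the following consequences. The $G$-theory is $\tG$-invariant. Genus-zero correlators of states common to both theories agree. In genus one, for such states, the curves with trivial torsor contribute to a $\tG$-correlator $1/|\tG/G|$ times the $G$-correlator.

We also use the variance formula of Ebeling--Takahashi \cite{ET}. Applied to the dual group of $G$, whose exponents are our numbers $\mu$, it says that $\str\mu^2=\hat c\chi/12$ on $H(W,G)$. Since $j_i\mapsto r_i-j_i$ changes the sign of $\mu$,
\begin{equation}\label{eq:variance}
\re^{-\hat c\epsilon^2/24}\str\re^{\epsilon\mu}=\chi+\cO(\epsilon^4).
\end{equation}

Double brackets denote genus-zero correlators at a formal point $\tau$, and $\bullet$ is the quantum product there. For even classes $\alpha,\beta$ define an operator $Q_{\alpha,\beta}$ by
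\[
(Q_{\alpha,\beta}v,v')=\lla\alpha,\beta,v,v'\rra .
\]

\subsection{Changing the group in genus one}

Suppose that $\tG/G=\Z/n$, and let $j\in\Z/n$ denote the class of the sector of a state. The next relation is modelled on the Manin--Drinfeld theorem: torsion sections of an elliptic surface are rationally equivalent up to torsion and components of fibers. Sums over $\zeta$ run over the nontrivial $n$th roots of unity.

\begin{proposition}\label{prop:compare}
Let $\tau,\alpha,\beta\in H(W,\tG)$ be even, with $j=0,1,-1$ respectively. Then, at $\tau$,
\[
\partial_{\alpha\bullet\beta}F_1^G-\frac1n\partial_{\alpha\bullet\beta}F_1^{\tG}=-\frac1{2n}\sum_\zeta\frac{\str(\zeta^jQ_{\alpha,\beta})}{|1-\zeta|^2},
\]
where the supertrace is over $H(W,\tG)$.
\end{proposition}

\begin{proof}
Consider the moduli stack of genus-one $\tG$-spin curves with marks $q_1,q_2$ carrying $\alpha,\beta$, and any number of marks carrying $\tau$. On a smooth curve with origin $q_1$, the induced torsor amounts to an $n$th root $\cO(x-q_1)$ of $\cO(q_2-q_1)$, that is, to a point $x$ with $nx=q_2$. Let $\psi_n$ be the $n$th division polynomial and $\mathsf d$ the discriminant of a Weierstrass equation. The function $\psi_n(x)^{12}\mathsf d^{1-n^2}$ does not depend on the equation, and it is invertible on the locus of smooth curves. Its order along a boundary divisor is $12(\lambda(q_2)-n^2\lambda(x))$, where $\lambda$ is the N\'eron local height for that divisor. This fact and the values of $\lambda$ used below are in \cite[Chapter VI]{Silverman}.

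If the generic curve of the divisor has a rational tail that does not contain both $q_1$ and $q_2$, both heights vanish.

If it has a tail containing both, then $\lambda(q_2)$ is the order of contact of $q_1$ and $q_2$. This is the multiplicity of the divisor in the pullback $\delta'$ of the reducible boundary divisor of $\overline{\cM}_{1,2}$. Multiplication by $n$ is \'etale, so $\lambda(x)=\lambda(q_2)$ if the torsor on the genus-one component is trivial, and $\lambda(x)=0$ if not. Let $\delta''$ be the part of $\delta'$ where it is trivial.

If the generic curve is irreducible and nodal, let $\pm j$ be the monodromy at the node, with $0\leq j<n$. On the Tate curve with parameter $q$, the point $q_2$ has valuation zero and $x$ has the valuation of $q^{\pm j/n}$. So $\lambda(q_2)$ and $\lambda(x)$ are $\frac1{12}$ and $\frac12B_2(j/n)$ times the order of $q$. Let $\delta_{\pm j}$ be the corresponding part of the pullback of the nodal divisor of $\overline{\cM}_{1,1}$.

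Using the finite Fourier expansion
\begin{equation}\label{eq:fourier}
\frac{n^2}{2}B_2\Big(\frac jn\Big)-\frac1{12}=\sum_\zeta\frac{\zeta^j}{|1-\zeta|^2},
\end{equation}
we obtain the relation
\[
\delta'-n^2\delta''=\sum_{\pm j}\Big(\sum_\zeta\frac{\zeta^j}{|1-\zeta|^2}\Big)\delta_{\pm j}
\]
in rational cohomology. Pair it with the virtual cycle and sum over the number of marks. By (A4), $\delta'$ gives $\partial_{\alpha\bullet\beta}F_1^{\tG}$ and $\delta''$ gives $\frac1n\partial_{\alpha\bullet\beta}F_1^G$. The divisor $\delta_{\pm j}$ gives half the supertrace of $Q_{\alpha,\beta}$ on the sectors of class $\pm j$.
\end{proof}

\begin{lemma}\label{lem:euler}
The superdimensions satisfy $\displaystyle\chi(G)-\frac1n\chi(\tG)=\frac{12}n\sum_\zeta\frac{\str\zeta^j}{|1-\zeta|^2}$.
\end{lemma}

\begin{proof}
The supertrace of $\gamma'$ on the full sector $\gamma$, before taking invariants, is $\prod(1-r_i)$ over the variables fixed by both $\gamma$ and $\gamma'$. Let $\varphi(j,j')$ be $1/|G|$ times the sum of these numbers over $\gamma,\gamma'$ in the cosets $j,j'$. For all $n$th roots of unity $\zeta,\zeta'$, put $\hat\varphi(\zeta,\zeta')=\frac1n\sum\zeta^j\zeta'^{j'}\varphi(j,j')$. Then $\hat\varphi(\zeta,1)=\str\zeta^j$ and $\chi(G)=\varphi(0,0)=\frac1n\sum\hat\varphi$.

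The function $\varphi$ is $\mathrm{SL}_2(\Z)$-invariant, so $\hat\varphi$ depends only on the order $e$ of the pair $(\zeta,\zeta')$. By \eqref{eq:fourier} at $j=0$ and M\"obius inversion, the number of pairs of order $e>1$ is $12\sum|1-\zeta|^{-2}$, summed over the $\zeta$ of order $e$. The lemma follows.
\end{proof}

\subsection{A vanishing in genus zero}

The traces above run over states that need not lie in $H$. The next lemma controls them.

\begin{lemma}\label{lem:vanish}
Let $\rho$ be a character of $G'/G$, and let $\sigma\in G'/G$ satisfy $\rho(\sigma)\neq1$. Let $\tau\in H[G]$, and let $\alpha,\beta\in H$ have charges $\sigma,\sigma^{-1}$ modulo $G$. Then $\alpha\bullet\beta$ acts by zero on the $\rho$-eigenspace of $H(W,G)$.
\end{lemma}

\begin{proof}
Take $v$ and $v'$ in the eigenspaces of $\rho$ and $\rho^{-1}$. Consider rigidified genus-zero $G'$-spin curves with insertions $\alpha,\beta,v,v',\tau,\dots,\tau$. The induced $G'/G$-torsor is ramified only at the first two marks. So we can forget the marks carrying $\tau$ and push the virtual cycle to the compact curve $Y$ that parametrizes such torsors on four-pointed rational curves, with a chosen point over each of the third and fourth marks. The part of the pushforward in $H_2(Y)$ assigns a number to each component of $Y$.

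Translating the point over the third mark by $\sigma$ multiplies this number by $\rho(\sigma)^{\pm1}$. The same translation is realized by moving the third mark around the first, so it preserves each component. Hence all the numbers vanish. Now take the point of $Y$ where the first two marks lie on one component of the curve, and the chosen points lie on the same sheet of the trivial torsor over the other. By the gluing formula, the number there is a nonzero multiple of $\lla\alpha\bullet\beta,v,v'\rra$.
\end{proof}

\subsection{The semisimple case}

For a generically semisimple homogeneous CohFT with Euler field $E$, the genus-one Virasoro constraint of Dubrovin--Zhang \cite{DZ}, in the form given by Liu \cite{Liu}, reads
\[
\partial_{E\bullet E}F_1=\sum_i\Big(\frac{\hat c}{24}-\frac{\mu_i^2}{2}\Big)\lla e_i,e^i\rra-\frac1{24}\sum_i\lla E,E,e_i,e^i\rra .
\]
Here $e_i,e^i$ are dual bases and $\mu_i=\deg e_i-\hat c/2$. At a marginal point $E$ vanishes, and $\partial_\alpha E=(1-\deg\alpha)\alpha$. Suppose that $\deg\alpha+\deg\beta=1$, and put $\eta=\deg\alpha\cdot\deg\beta$. Differentiating along the constant fields $\alpha$ and $\beta$ gives, at marginal points,
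\begin{equation}\label{eq:virasoro}
\partial_{\alpha\bullet\beta}F_1=-\frac1{2\eta}\tr\left(\Big(\frac{\mu^2}2+\frac{\eta}{12}-\frac{\hat c}{24}\Big)Q_{\alpha,\beta}\right).
\end{equation}

\section{Genus-zero computations}\label{sec:zero}

Let $S_\tau=1+\cO(z^{-1})$ be the operator $S_\tau v=v+\sum_i\lla v,\frac{e_i}{z-\psi}\rra e^i$. It satisfies $z\partial_vS=S\circ(v\bullet)$, and $\cJ(\tau)=S_\tau1$.

\subsection{The summands}\label{sec:summands}

We determine the broad invariants from monodromy invariance and associativity. Hu \cite{Hu} used these two tools for the primitive cohomology of complete intersections.

\begin{proposition}\label{prop:summand}
The theory of $(W_k,G_k)$ is generically semisimple. There is a homogeneous polynomial map $s=(s_\xi)\mapsto\tau_k(s)\in H_k$ such that
\[
\cJ(\tau_k(s))=\big[\re^{\sum_\xi s_\xi\xi/z}\big],
\]
and $\xi\mapsto\partial\tau_k/\partial s_\xi$ identifies $\cR_k$ with the $\bC[s]$-algebra $(H_k[s],\bullet_{\tau_k(s)})$.
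\end{proposition}

\begin{proof}
In this proof we write $s$ for $s_w$. The narrow genus-zero mirror theorem for Fermat polynomials \cite{CR,RR} states that
\begin{equation}\label{eq:narrow}
\cJ(s\phi_1)=\sum_{a\geq0}\frac{s^a}{z^aa!}[w^a].
\end{equation}
In the unary case this gives $r(z\partial_s)^{r-1}\cJ=s\cJ$. Hence $r\phi_1^{\bullet(r-1)}=s$, and all claims follow.

Now let the summand be binary, with broad part $V$. This space is $H^1$ of the complement of $r$ points in $\mathbb P^1$. By (A3), the symmetric group $\mathfrak S_r$ acts on the theory, trivially on the narrow part and by the standard representation on $V$. We call $r$ times the degree the \emph{weight}. The weights of $\phi_a$, $V$, $s$, $g_i$ and $z$ are $2a$, $r-2$, $r-2$, $2$ and $r$. Since $r$ is odd, nothing has odd weight less than $r-2$.

\subsubsection*{Step One: semisimplicity}
Equation \eqref{eq:narrow} gives $r^2(z\partial_s)^{r-1}\cJ=sz(s\partial_s+1)\cJ$. So at $s\phi_1$ the narrow subalgebra is $\bC[w]/(r^2w^{r-1}-s^2w)$, which is semisimple for $s\neq0$. Let $e$ be its idempotent supported at $w=0$. For reasons of weight $\phi_1\bullet V=0$, so $e\bullet H_k=\bC e\oplus V$. The nilradical of this algebra is $\mathfrak S_r$-stable, so it is $0$ or $V$. If $V$ were an ideal, then $(v,v')=(v\bullet v',e)$ would vanish on $V$, which is false. Thus $H_k$ is semisimple at $s\phi_1$.

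At this point $\lla v,v',v''\rra=s\langle\phi_1,v,v',v''\rangle$ on $V$. If this form were zero, we would have $v\bullet v'=(v,v')e/(e,e)$. That product is not associative, because $\dim V\geq2$. So the form is nonzero.

\subsubsection*{Step Two: a first differential equation}
Put $\bar g=\frac1r\sum g_i$ and
\[
\tau_k(s,g)=s\phi_1+\sum_ig_iv_i-s\bar g\,\phi_0,\qquad \Phi=\cJ(\tau_k)=\re^{-s\bar g/z}\cJ\Big(s\phi_1+\sum_ig_iv_i\Big).
\]
The representation $V$ has no invariant linear form, and up to scale it has one invariant quadratic form and one invariant cubic form. With the weights, this forces
\[
\phi_1\bullet(v_i-v_j)=c\big((g_i-\bar g)v_i-(g_j-\bar g)v_j\big)+c's(g_i-g_j)\phi_0
\]
for constants $c,c'$. By Step One $c\neq0$. We fix the common scale of the $v_i$ by requiring $c=-1$.

Write $\partial_i=\partial/\partial g_i$ and $c''=c'-1/r$. The last display says that $L_i\Phi$ is independent of $i$, where
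\[
L_i=(z\partial_s+g_i)z\partial_i-c''sg_i.
\]
The commutator $[L_1-L_3,L_2-L_3]$ therefore kills $\Phi$. It equals $c''z^2$ times the vector field $(g_3-g_2)\partial_1+(g_1-g_3)\partial_2+(g_2-g_1)\partial_3$, which does not kill the linear term $\sum g_iv_i/z$ of $\Phi$. Hence $c''=0$.

Let $\{w^a\ell^n\}$ be the value of $(z\partial_s)^a\prod(z\partial_i)^{n_i}\Phi$ at the origin. We must show that it equals $[w^a\ell^n]$. Since $\sum z\partial_i\Phi=-s\Phi$, the equation $L_i\Phi=\frac1r\sum_jL_j\Phi$ becomes
\begin{equation}\label{eq:rec1}
\{w^{a+1}\ell^n\ell_i\}=-z(\nu+n_i)\{w^a\ell^n\},\qquad\nu=\frac{a+1-|n|}r .
\end{equation}

\subsubsection*{Step Three: a second differential equation}
In the quantum ring put $w=\partial_s\tau_k$ and $\ell_i=\partial_i\tau_k$. Step Two gives the first relation of \eqref{eq:ring}. At $s=0$, the part of even weight is free over $\bC[g]$ with basis $1,w,\dots,w^{r-2}$. So for $i\neq j$ we have $\ell_i\ell_j=q_{ij}(w,g)$ there, with $q_{ij}$ homogeneous of degree $r-2$. By symmetry its coefficient $\lambda$ of $w^{r-2}$ does not depend on $i,j$.

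For distinct $i,j,l$, the polynomial $(w+g_j)q_{ij}-(w+g_l)q_{il}$ vanishes in the ring. It has degree at most $r-2$ in $w$, so it is zero. Hence $w+g_l$ divides $q_{ij}$, and $q_{ij}=\lambda\prod_{l\neq i,j}(w+g_l)$.

Now write
\[
\Big(z^2\partial_i\partial_j-\lambda\prod_{l\neq i,j}(z\partial_s+g_l)\Big)\Phi=S_{\tau_k}X,
\]
where $X\in H_k[s,g,z]$ has weight $2r-4$. A coefficient of $z$ would have the odd weight $r-4$, so $X$ does not involve $z$. It vanishes at $s=0$, so $X=sv+\kappa s^2\phi_0$ with constant $v\in V$ and $\kappa\in\bC$. At $g=0$, by \eqref{eq:narrow} and \eqref{eq:rec1}, the left side equals
\[
(1-\lambda)\sum_{a\geq2}\frac{s^a}{z^aa!}[w^{a+r-2}]=\frac{1-\lambda}{r^2}\Big(\frac{s^2}{2}\phi_0+\frac{2s^3}{3z}\phi_1+\cdots\Big).
\]
So $v=0$, and the right side is $\kappa s^2(\phi_0+s\phi_1/z+\cdots)$. This forces $\lambda=1$ and $\kappa=0$. We have proved the second relation of \eqref{eq:ring}, and also
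\begin{equation}\label{eq:rec2}
\{w^a\ell_i^{b+1}\ell_j\}=\{w^{a+r-2}\ell_i^b\}\qquad(i\neq j,\ b\geq0).
\end{equation}

Modulo $(s,g)$, the ring $\cR_k$ is spanned by the $2r-2$ standard monomials, and they map to a basis of $H_k$. By the graded Nakayama lemma, $\cR_k\to H_k[s,g]$ is an isomorphism.

\subsubsection*{Step Four: solving the recursions}
Let $C$ be the quotient of $\{w^a\ell^n\}$ by $(-z)^{|n|}\prod(\nu)^*_{n_i}$. A step of \eqref{eq:rec1} preserves $\nu$, and it preserves $C$ unless $\nu+n_i=0$. So if $\nu\notin\Z_{\leq0}$, then $C=C_\nu$ depends only on $\nu$. For $\nu>0$ it is given by \eqref{eq:narrow}. For the other such $\nu$ it follows from $C_{\nu+1}=(\nu z)^2C_\nu$, which is \eqref{eq:rec2}.

If $\nu\in\Z_{\leq0}$, then $|n|>-r\nu$, so some $n_i>-\nu$. We can raise $n_i$, and with it $a$, as far as we like without changing $C$. We can then lower the other $n_j$ to zero. If some other $n_j>-\nu$, we meet a zero factor on the way, and $C=0$. Otherwise $C=C_{\nu,i}$ depends only on $\nu$ and $i$. We have $C_{0,i}=-v_i/z$, and \eqref{eq:rec2} gives $C_{\nu+1,i}=(\nu z)^2C_{\nu,i}$ for $\nu<0$. These values agree with \eqref{eq:bracket}.
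\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}\label{sec:dmodule}

From now on, let $f=\sum t_mm$ run over all standard monomials with $0<\deg m\leq1$. Give $t_m$ the degree $1-\deg m$ and the charge inverse to that of $m$, and write $\partial_m=\partial/\partial t_m$. Let $\cM_G^+$ be the locus where $t_m=0$ unless $m$ has charge in $G$. Let $\cM_G\subset\cM_G^+$ be the locus where also $t_m=0$ for $\deg m<1$. Thus $\cM_G$ is the parameter space of the introduction. Everything below applies equally to each $(W_K,G_K)$.

By (A2) and the unit axiom, at the point $\sum_k\tau_k(s)$ the product on $H$ and the operator $S$ are the tensor products of those of the summands. In particular $H$ is generically semisimple. On $\cN=H[s,z]$ define commuting operators
\[
\hat\xi=z\frac{\partial}{\partial s_\xi}+\frac{\partial\tau_k}{\partial s_\xi}\bullet ,
\]
where $k$ is the summand of $\xi$. The operator $S$ intertwines $\hat\xi$ with $z\partial/\partial s_\xi$. For a polynomial $m$, put $\hat m=m(\hat\xi)$. Since $[\hat m,s_\xi]=z\,\widehat{\partial m/\partial\xi}$, the operators
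\[
D_\xi=s_\xi-\widehat{\partial f/\partial\xi}\qquad\text{and}\qquad z\partial_m+\hat m
\]
on $\cN[[t]]$ commute with one another.

\begin{proposition}\label{prop:pi}
There are a homogeneous map $t\mapsto\tau(t)\in H$ and a homogeneous surjection $\Pi:\cN[[t]]\to H[z][[t]]$, linear over $\bC[z][[t]]$, such that, with $C_m=\partial_m\tau\,\bullet$,
\[
\Pi D_\xi=0,\qquad(z\partial_m+C_m)\Pi=\Pi(z\partial_m+\hat m),\qquad[m'\re^{f/z}]=S_{\tau(t)}\Pi(\hat m'1)
\]
for every polynomial $m'$.
\end{proposition}

\begin{proof}
For $v\in\cN[[t]]$, let $\Psi(v)$ be the value of $\re^{f(z\partial/\partial s)/z}Sv$ at $s=0$. Then $\Psi D_\xi=0$ and $z\partial_m\circ\Psi=\Psi\circ(z\partial_m+\hat m)$. By Proposition \ref{prop:summand}, $\Psi(\hat m'1)=[m'\re^{f/z}]$.

We use the following theorem of Iritani and Givental \cite{Iritani,Givental}: for any polynomial $f$ with formal coefficients, the operator $\re^{f(z\partial/\partial s)/z}$ takes a family of points of the Lagrangian cone to another such family. So $z[\re^{f/z}]$ lies on the cone, and the tangent space there is $S_{\tau(t)}H[z][[t]]$ for a unique $\tau(t)$. Varying $f$ in the direction $m'$ shows that $[m'\re^{f/z}]$ lies in this tangent space. Modulo the images of the $D_\xi$, the elements $\hat m'1$ with $m'$ standard generate $\cN[[t]]$, because they do so at $t=0$. Hence $\Pi=S_{\tau(t)}^{-1}\Psi$ takes values in $H[z][[t]]$. It is surjective because it is so at $t=0$.
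\end{proof}

By homogeneity $\Pi(1)=I_0\cdot1$, where $I_0$ depends only on the $t_m$ of degree zero. Thus $[\re^{f/z}]=I_0\cJ(\tau(t))$. Restricting to $\cM_G$ and using (A4) proves Theorem \ref{thm:zero}. \qed

\medskip

We record three consequences. First, let $m=ab$ be a factorization into nonconstant standard monomials. At $z=0$ we have $C_m\Pi=\Pi\hat m$, so
\begin{equation}\label{eq:product}
\partial_m\tau=\partial_a\tau\bullet\partial_b\tau .
\end{equation}

Second, suppose also that $\deg m=1$. The equation $z\partial_a\partial_b[\re^{f/z}]=\partial_m[\re^{f/z}]$ gives $\partial_a\partial_b\tau=\partial_m\log I_0\cdot1$. Writing $Q$ for $Q_{\partial_a\tau,\partial_b\tau}$, we get
\begin{equation}\label{eq:Q}
\partial_aC_b=Q+\partial_m\log I_0 .
\end{equation}

Third, at $z=0$ we have $\cN=\bigotimes_k\cR_k$, and $\Pi$ is the last map of \eqref{eq:koszul} followed by an automorphism of $H$. On $\cM_G$, the operator $S-1$ raises the degree of a state and $\Pi$ does not. So the last formula of Proposition \ref{prop:pi} is a block Gauss decomposition. The automorphism therefore has determinant $M_{K,\leq\mu}/M_{K,<\mu}$ on the part of $H_K[G]$ of exponent $\mu$. In other words, \emph{$T_{K,\mu}$ is the Cayley determinant of the Koszul complex augmented by $\Pi|_{z=0}$.}

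\section{A trace identity}\label{sec:trace}

Over $\cM_G$, all our complexes are graded by the exponent $\mu$ and by the class $\gamma\in G'/G$ of the sector. For an operator $Z$ that preserves both gradings, set
\[
\Str Z=\sum_{\mu,\gamma}y^\mu\gamma\,\str(Z|_{\mu,\gamma}),
\]
a series with coefficients in the group ring of $G'/G$. In the same way, let $\sT_K=\sum y^\mu\gamma\log T_{K,\mu,\gamma}$ collect the Cayley determinants of all graded pieces of the complex augmented by $\Pi|_{z=0}$. For a monomial $a$ of charge $\sigma$, put $y_a=y^{\deg a}\sigma$.

In this section $m$ is a standard monomial of degree one with charge in $G$, and $m=ab$ with $a,b$ standard and nonconstant. Thus $y_ay_b=y$. No $H_k$ has a class of degree one, so $m$ involves at least two summands, and such a factorization exists.

\subsection{The identity for $H_K$}

\begin{lemma}\label{lem:trace}
If $m$ involves only summands in $K$, then on $\cM_G$
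\[
(1-y)\Str_{H_K}(\partial_aC_b)=(1-y_a)(1-y_b)\,\partial_m\sT_K .
\]
\end{lemma}

\begin{proof}
Take the Koszul complex of the $D_\xi$ on $\cN[[t]]$, augmented by $\Pi$. In this complex we count $\cN$ as even and $H_K[z]$ as odd. Write its differential as $D=D_0+zD_1+\cdots$. For $e\in\{a,b,m\}$, let $A_e=A_e^0+zA_e^1+\cdots$ act by $\hat e$ on the Koszul complex and by $C_e$ on $H_K[z]$. By Proposition \ref{prop:pi}, $z\partial_e+A_e$ commutes with $D$. So, with graded commutators,
\begin{equation}\label{eq:orders}
[D_0,D_1]=0,\qquad[D_0,A_e^0]=0,\qquad\partial_eD_0=[D_1,A_e^0]+[D_0,A_e^1].
\end{equation}
Also $A_m^0=A_a^0A_b^0=A_b^0A_a^0$.

Restrict to $\cM_G$ after differentiating. The complex with differential $D_0$ is contractible. So an odd operator $Y$ that preserves the gradings and satisfies $[D_0,Y]=0$ has the form $[D_0,Z]$, with $Z$ preserving the gradings. The series $\langle Y\rangle:=\Str Z$ does not depend on $Z$, since a null-homotopic map has supertrace zero. The derivative of the logarithm of a Cayley determinant is given by $\partial_m\sT_K=\langle\partial_mD_0\rangle$. If $Y$ is odd, $[D_0,Y]=0$, and $YA_e^0$ preserves the gradings, then cyclicity of the trace gives
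\begin{equation}\label{eq:cyclic}
\langle[Y,A_e^0]\rangle=(1-y_e)\langle YA_e^0\rangle .
\end{equation}

We claim that $\Str A_m^1=\Str(A_a^1A_b^0)=0$. Both operators vanish on $H_K$. The rest of the complex is a tensor product of spaces indexed by the summands. Choose a summand in which $m$ has degree strictly between $0$ and $1$. Both operators shift the degree in that factor by a non-integer, which proves the claim.

Put $X=\langle D_1A_m^0\rangle$. By \eqref{eq:orders}, \eqref{eq:cyclic} and the claim,
\[
\partial_m\sT_K=(1-y)X,\qquad\langle\partial_aD_0\,A_b^0\rangle=\langle[D_1A_b^0,A_a^0]\rangle=(1-y_a)X .
\]
Differentiating $[D_0,A_b^0]=0$ gives $[\partial_aD_0,A_b^0]=-[D_0,\partial_aA_b^0]$. The operator $\partial_aA_b^0$ is $\partial_aC_b$ on the odd term $H_K$ and zero elsewhere. Hence
\[
\Str_{H_K}(\partial_aC_b)=\langle[\partial_aD_0,A_b^0]\rangle=(1-y_b)(1-y_a)X,
\]
where on the left $H_K$ has its own even parity.
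\end{proof}

\subsection{The identity for the full state space}

Let $G\subset\tG\subset G'$. On $\cM_G$ define
\[
\sT^{\tG}=\sum_K\sT_K[\tG]\cdot\str_{U_K}y^\mu ,
\]
where $U_K$ is formed for $\tG$. Its coefficients lie in the group ring of $\tG/G$. In particular $\sT^G=\sum y^\mu\log T_\mu$. The trivial character sends $\sT^{\tG}$ to the same series for the group $\tG$, restricted to $\cM_G$.

\begin{proposition}\label{prop:trace}
If $a$ and $b$ have charges in $\tG$, then on $\cM_G$
\[
(1-y)\Str_{H(W,\tG)}\big(Q+\partial_m\log I_0\big)=(1-y_a)(1-y_b)\,\partial_m\sT^{\tG}.
\]
\end{proposition}

\begin{proof}
Work over $\cM_{\tG}^+$. For each standard monomial $e$ that indexes a coordinate on this locus, $C_e$ acts on $H(W,\tG)$ and preserves each summand $H_K[\tG]\otimes U_K$ of \eqref{eq:decomp}. Fix $K$.

Suppose that $e$ involves a summand $k\notin K$. Then $e$ has a factor $w$ or $\ell_i-\ell_{i+1}$ whose charge generates $G_k$. Every character occurring in $U_K$ is nontrivial on this charge. By \eqref{eq:product} and Lemma \ref{lem:vanish} for the group $\tG$, the operator $C_e$ vanishes on $H_K[\tG]\otimes U_K$. Since $\partial_eC_{e'}=\partial_{e'}C_e$, all the other operators on this space are independent of $t_e$.

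We may therefore set all such $t_e$ to zero, and then $\tau\in H_K\otimes1$. Let $\bar G$ be the projection of $\tG$ to the variables outside $K$. By (A4) we may compute in the theory of the group $G_K\times\bar G$. By (A2), each remaining $C_e$ is the operator for $H_K$ tensored with the identity of $U_K$.

So if $m$ involves only summands in $K$, Lemma \ref{lem:trace} computes $\Str(\partial_aC_b)$ on $H_K[\tG]\otimes U_K$. If not, then $\partial_aC_b=\partial_bC_a$ vanishes there, and so does $\partial_m\sT_K$. Sum over $K$ and use \eqref{eq:Q}.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:proof}

\subsection{Periodicity}

Lemma \ref{lem:trace} can be written as
\begin{equation}\label{eq:expanded}
\partial_m\sT_K=\Big(1+\sum_{i\geq1}(y_a^i+y_b^i)\Big)\Str_{H_K}(\partial_aC_b).
\end{equation}
Let $*$ invert $y$ and the elements of $G'/G$. The operator $\partial_aC_b$ is self-adjoint, so the last factor, a finite sum, is $*$-invariant. Thus
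\[
\partial_m(\sT_K+\sT_K^*)=\sum_{i\in\Z}(y_a^i+y_b^i)\Str_{H_K}(\partial_aC_b).
\]
The right side is invariant under multiplication by $y^P$ whenever $y^P$ is a power of both $y_a$ and $y_b$. The exponents of $U_K$ are symmetric about zero, and $\sT_K$ vanishes at $t=0$. So $\Delta_\mu$ has period $P$ as soon as this condition holds for one factorization of each $m$. If all $r_i=p$, take $a=w$ or $\ell_i-\ell_{i+1}$. Then $y_a^p$ and $y_b^p$ lie in $\{y,y^2,y^{p-2},y^{p-1}\}$, so $P=(p-1)(p-2)$ works.

By \eqref{eq:expanded}, each Taylor coefficient in $t$ of $\sT^G$ is a rational function of a root of $y$. With $y=\re^\epsilon$, it has at most a simple pole at $\epsilon=0$. Define
\[
\Lambda(\sT)=\tfrac12\,[\epsilon^1]\big(\re^{-\hat c\epsilon^2/24}\,\sT\big).
\]
Periodicity gives
\[
\sT^G=\sum_{\mu<0}(y^\mu-y^{-\mu})\log T_\mu+\log T_0-\sum_{0<\mu\leq P}\frac{y^\mu}{1-y^P}\log\Delta_\mu .
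\]
In $y^\mu/(y^P-1)$, the coefficients of $\epsilon^{-1}$ and $\epsilon$ are $1/P$ and $\frac P2B_2(\mu/P)$. So \eqref{eq:main} is equivalent to the vanishing on $\cM_G$ of
\[
\cE^G:=F_1^G(\tau(t))-\frac{\chi(G)}{24}\log I_0-\Lambda(\sT^G).
\]
This series has no constant term.

\subsection{Three properties of the difference}

\begin{lemma}\label{lem:a}
We have $\cE^{G'}=0$.
\end{lemma}

\begin{proof}
Take $G=\tG=G'$ in Proposition \ref{prop:trace}, and put $\eta=\deg a\cdot\deg b$. Since
\[
\frac{1-y}{(1-y_a)(1-y_b)}=-\frac1{\eta\epsilon}-\frac{\epsilon}{12}+\cO(\epsilon^3),
\]
we find
\[
\partial_m\Lambda(\sT^{G'})=-\frac1{2\eta}\tr\left(\Big(\frac{\mu^2}2+\frac\eta{12}-\frac{\hat c}{24}\Big)\big(Q+\partial_m\log I_0\big)\right).
\]
The theory is generically semisimple, so the term with $Q$ is $\partial_mF_1$ by \eqref{eq:virasoro} and \eqref{eq:product}. The other term is $-\frac\chi{24}\partial_m\log I_0$ by \eqref{eq:variance}.
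\end{proof}

\begin{lemma}\label{lem:b}
Suppose that $m$ involves the summand $k$. Put $\tG=G\cdot G_k$ and $n=|\tG/G|$. Then $\partial_m\cE^G=\frac1n\partial_m\cE^{\tG}$ on $\cM_G$.
\end{lemma}

\begin{proof}
Write $m=ab$, where $a$ is $w$ or $\ell_i-\ell_{i+1}$ for the summand $k$. The charge of $a$ generates $\tG/G$, and we use it to identify this group with $\Z/n$. Only sets $K$ containing $k$ contribute to $\partial_m\sT^G$ and $\partial_m\sT^{\tG}$, and for these the space $U_K$ is the same for both groups. So $\partial_m\sT^G$ is the average of the values of $\partial_m\sT^{\tG}$ at the $n$ characters of $\Z/n$. By Proposition \ref{prop:trace}, the value at a nontrivial character $\zeta$ is
\[
-\epsilon\,\frac{\str\big(\zeta^j(Q+\partial_m\log I_0)\big)}{|1-\zeta|^2}+\cO(\epsilon^2).
\]
Hence, with $\sT^{\tG}$ evaluated at the trivial character,
\[
\partial_m\Lambda(\sT^G)-\frac1n\partial_m\Lambda(\sT^{\tG})=-\frac1{2n}\sum_\zeta\frac{\str(\zeta^jQ)}{|1-\zeta|^2}-\frac{\partial_m\log I_0}{2n}\sum_\zeta\frac{\str\zeta^j}{|1-\zeta|^2}.
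\]
The first term on the right is $\partial_mF_1^G-\frac1n\partial_mF_1^{\tG}$, by Proposition \ref{prop:compare} and \eqref{eq:product}. The second is $-\frac1{24}\big(\chi(G)-\frac1n\chi(\tG)\big)\partial_m\log I_0$, by Lemma \ref{lem:euler}.
\end{proof}

\begin{lemma}\label{lem:c}
If $G\supset G_K$, then $\cE^G$ vanishes on the locus where $f=f_K$.
\end{lemma}

\begin{proof}
Write $W=W_K+\bar W$ and $G=G_K\times\bar G$. Let $\bar H=H(\bar W,\bar G)$, with superdimension $\bar\chi$. The genus-one class of $(\bar W,\bar G)$ with only unit insertions has degree zero and equals $\bar\chi$. So by (A2), on this locus $F_1^G$ is $\bar\chi$ times the potential of $(W_K,G_K)$. Likewise $\chi(G)=\bar\chi\dim H_K$.

Let $\sT^{G_K}$ be the series for $(W_K,G_K)$. By (A2) and Proposition \ref{prop:trace}, we have $\sT^G=\sT^{G_K}\cdot\str_{\bar H}y^\mu$ on the locus. The first factor has at most a simple pole and central charges add. So \eqref{eq:variance} for $\bar H$ gives $\Lambda(\sT^G)=\bar\chi\,\Lambda(\sT^{G_K})$, where on the right $\Lambda$ is formed with $\hat c_K$. Therefore $\cE^G=\bar\chi\,\cE^{G_K}$, which vanishes by Lemma \ref{lem:a} for $W_K$.
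\end{proof}

\subsection{Conclusion of Theorem \ref{thm:one}}

Fix a nonconstant monomial in the coordinates $t_m$ of $\cM_G$. Let $K$ be the set of summands involved in at least one of the $m$ that occur in it. For $k\in K$, Lemma \ref{lem:b} shows that its coefficient in $\cE^G$ is a multiple of its coefficient in $\cE^{G\cdot G_k}$. Repeating this for each $k\in K$, we may assume that $G\supset G_K$. The coefficient then vanishes by Lemma \ref{lem:c}. \qed

\subsection{Proof of Lemma \ref{lem:prime}}

Call two variables equivalent if $G$ acts on them by the same character. Make each class with exactly two elements a binary summand, and each remaining variable a unary summand. Then $G\subset G'$. A basis state of degree $d$ satisfies
\begin{equation}\label{eq:degree}
|F|(p-2)+2\sum_{i\notin F}(j_i-1)=2pd .
\end{equation}
For $d=1$ and $p\geq5$ this forces $|F|\in\{0,2\}$. If $F$ is empty, the state lies in $H[G]$. If $F=\{i,i'\}$, invariance under $J$ gives $j_i+j_{i'}=p$. Since $p$ is prime, invariance under $G$ then makes $i$ and $i'$ equivalent. The set $F$ is a union of classes, so it is a binary summand, and the state is $G'$-invariant. \qed

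\begin{remark}\label{rmk:all}
If moreover $G\subset\mathrm{SL}_N$, all degrees lie in $\frac12\Z$. By \eqref{eq:degree}, only the unit has degree $0$. A state of degree $\frac12$ would have $|F|=1$ and could not be $J$-invariant. The dimension constraint and the string and dilaton equations therefore reduce every genus-one descendant invariant to \eqref{eq:main} and to $\langle1\cdot\psi\rangle_{1,1}=\chi/24$. When $\hat c>3$ they also force all invariants of genus at least two to vanish. In that case the Main Result gives all invariants of positive genus.
\end{remark}

\section{Orbifolds of the quintic}\label{sec:quintic}

\subsection{Proof of Corollary \ref{cor:quintic}}

First let $K$ consist of all summands. Since $G\subset\mathrm{SL}_5$, the degrees that occur in sectors of $G$ are integers, and the negative exponents are $-\frac32$ and $-\frac12$. At $z=0$ we have $\Pi(1)=I_0$ and $\Pi(m)=I_0\,\partial_m\tau$. Thus
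\[
T_{K,-3/2}=I_0,\qquad T_{K,-1/2}=c_{K,-1/2}\,I_0^h\det(\partial\tau/\partial t).
\]

Now let $K$ be a proper subset with $U_K\neq0$. By Lemma \ref{lem:prime}, Remark \ref{rmk:all} and duality, every state of $H_K[G]\otimes U_K$ has degree $\frac32$. So $H_K[G]$ is concentrated in exponent zero. Hence $T_{K,\mu}=c_{K,\mu}$ for $\mu\neq0$, and $T_{K,0}^2=c_{K,12}$ by periodicity. Substituting in \eqref{eq:main} gives the first claim.

Let $G=\langle J\rangle$. All summands are unary, $f=t\,w_1\cdots w_5$, and $zI$ is the I-function of \cite{GR}. Only the full set $K$ contributes. In degrees $d\leq3$, the complex \eqref{eq:koszul} meets only the sectors $J,\dots,J^4$, and multiplication by $f$ moves each to the next. Rescaling these sectors therefore rescales $t$, so $c_{K,d-3/2}=1$. The minors are Wronskians, and in the notation of \cite[Section 7]{GR} we get $T_{d-3/2}=I_{0,0}\cdots I_{d,d}$.

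The hypergeometric identities $I_{0,0}\cdots I_{4,4}=(1-(t/5)^5)^{-1}$ and $I_{d,d}=I_{4-d,4-d}$ of \cite[Lemma 7.6]{GR} give $\Delta_{d-3/2}=1-(t/5)^5$ for $0\leq d\leq3$. The factorization with $a=w_1$ shows that $4$ is a period, so this holds for all integers $d$, and we may take $P=1$. The coefficient of $\log\Delta_{1/2}$ in \eqref{eq:main} is $-\frac1{48}-\frac3{48}$. With $\chi=-200$ we obtain
\[
F_1=\log\left(I_0^{-\frac{31}3}\big(1-(t/5)^5\big)^{-\frac1{12}}\tau'(t)^{-\frac12}\right),
\]
which is the formula of Guo--Ross. \qed

\subsection{A broad invariant}

\begin{example}
For the group \eqref{eq:examplegroup} there are two binary summands, with variables $w,\ell_i$ and $w',\ell_i'$, and one unary summand, whose variable we call $x$. The narrow marginal monomials are $w^2x$, $ww'x$, $w'^2x$, $wx^3$ and $w'x^3$. The broad ones have the forms $\ell w'$, $\ell'w$, $\ell x^2$ and $\ell'x^2$, four of each. Here $\chi=8$.

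Restrict to the purely broad directions $f=w'\sum a_i\ell_i+w\sum b_i\ell_i'$ with $\sum a_i=\sum b_i=0$, and put $u=(\sum a_i^2)(\sum b_i^2)$. Modulo terms of order five, the determinants are
\[
\log I_0=\frac{u}{100},\qquad\log T_{-1/2}=\frac{61u}{100},\qquad\log\Delta_{1/2}=\log\Delta_{5/2}=-\frac{37u}{10},\qquad\log\Delta_{3/2}=-\frac{21u}5,
\]
and $\Delta_\mu$ has period $3$. Formula \eqref{eq:main} gives $F_1=u/30+\cdots$, a nonzero genus-one invariant with four broad insertions.
\end{example}

\end{document}
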